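\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{\mathrm{Rad}}

\begin{document}

\title[Sharp quantitative mean ergodic inequalities]{Sharp Quantitative Mean Ergodic Inequalities for Group Actions on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find the exact class of Banach spaces, and the optimal order of the constant, in the square function inequality for ball averages on groups of polynomial growth. Hong, Liu, Ray and Xu proved this inequality for uniformly bounded actions on noncommutative $L_p$-spaces. We prove it for an action with bound $M$ on an arbitrary Banach space $X$, with constant $CM^2\beta_p^+(X)$. Here $\beta_p^+(X)$ is Garling's $\mathrm{UMD}^+$ constant and $C$ depends only on the doubling constant of the group. For every noncompact group of polynomial growth and all $M$, $p$ and $X$, actions on $L_p([0,1];X)$ attain this order. On noncommutative $L_p$-spaces the optimal order is $M^2p^2/(p-1)$. The same bound holds, with $C=10$, along a subsequence of any two-sided F{\o}lner sequence in any amenable group, while it fails for the full sequence of balls in a group of intermediate growth. The proof applies a new martingale inequality on the binary tree to a branching random walk on the group.
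\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's mean ergodic theorem admits no rate of convergence, but the total movement of the averages can be controlled. Jones, Ostrovskii and Rosenblatt \cite{JOR} showed that, for a Hilbert space contraction, the increments of the Ces\`aro means along any subsequence are square summable, with a universal bound. Together with Bourgain's variational estimates \cite{Bou89}, this led to an $L_p$-theory of ergodic square functions \cite{JKRW}. For non-abelian groups, the study of ball averages goes back to Calder\'on \cite{Cal}. The geometry of word balls in groups of polynomial growth was clarified by Tessera \cite{Tes} and Breuillard \cite{Bre}, and quantitative ergodic theorems for these groups on classical $L_p$-spaces are due to Hong and Liu \cite{HL}.

On noncommutative $L_p$-spaces, maximal ergodic inequalities were obtained by Junge and Xu \cite{JX07}, and for group actions by Hong, Liao and Wang \cite{HLW} and by Cadilhac and Wang \cite{CW}. Following \cite{HX}, Hong, Liu and Xu \cite{HLX} proved the square function inequality for uniformly bounded actions of $\Z$. Hong, Liu, Ray and Xu \cite{HLRX} extended it to groups of polynomial growth; related results were obtained independently by Bikram and Saha \cite{BS}.

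To state that theorem, let $G$ be a locally compact group with left Haar measure $m$, and let $V$ be a compact symmetric generating set with $e\in V$ and $m(V)>0$. Put $B_r=V^r$ and $v(r)=m(B_r)$. If $G$ has polynomial growth, then it is unimodular and
\[
D:=\sup_{r\ge1}\frac{v(2r)}{v(r)}<\infty,
\]
see \cite{Gui,Bre}. By an \emph{action} of $G$ on a Banach space $X$ we mean a strongly continuous representation $\alpha$ with $\|\alpha\|:=\sup_g\|\alpha_g\|<\infty$. Its ball averages are
\[
A_rx=\frac1{v(r)}\int_{B_r}\alpha_gx\,dm(g),\qquad x\in X,\ r\ge1 .
\]

\begin{thmA}[{\cite[Theorem 1.1(i)]{HLRX}}]
Let $G$ have polynomial growth, let $\M$ be a semifinite von Neumann algebra, and let $1<p<\infty$. For every action of $G$ on $L_p(\M)$ there is a constant $C$ such that
\begin{equation}\label{eq:A}
\|(A_{r_i}x-A_{r_{i-1}}x)_i\|_{L_p(\M;\ell_2^{rc})}\le C\|x\|_p
\end{equation}
for all $x\in L_p(\M)$ and all increasing sequences $(r_i)$ of positive integers.
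\end{thmA}

The proof in \cite{HLRX} interpolates between weak type $(1,1)$, $L_2$ and BMO estimates, so it is tied to the $L_p$-scale. The inequality itself makes sense in any Banach space. Indeed, by the noncommutative Khintchine inequalities, the norm in \eqref{eq:A} is equivalent to
\[
\|(y_i)_i\|_{\Rad}:=\Big(\E\Big\|\sum_i\eps_iy_i\Big\|^p\Big)^{1/p},
\]
where the $\eps_i$ are independent uniform signs. For an action $\alpha$ on $X$, let $S_p(\alpha)\in[0,\infty]$ be the least constant such that
\[
\|(A_{r_i}x-A_{r_{i-1}}x)_{i}\|_{\Rad}\le S_p(\alpha)\|x\|
\]
for all $x\in X$ and all finite sequences $1\le r_0<r_1<\cdots$. We ask for which spaces this constant is finite, and how large it can be.

The answer involves the least constant $\beta_p^+(X)\in[1,\infty]$ such that
\begin{equation}\label{eq:beta}
\big(\E\|(f_k-f_{k-1})_{1\le k\le K}\|_{\Rad}^p\big)^{1/p}\le\beta_p^+(X)\|f_K\|_p
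\end{equation}
for all $X$-valued martingales $(f_k)_{k=0}^K$ with $f_0=0$. The spaces for which it is finite were introduced by Garling \cite{Gar} and are called $\mathrm{UMD}^+$ spaces. The constant $\beta_p^+(X)$ is at most the UMD constant of $X$, and van Neerven \cite{vN} has recently constructed a $\mathrm{UMD}^+$ space which is not UMD. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $G$ have polynomial growth. There is a constant $C_D$, depending only on $D$, such that the following hold for every Banach space $X\ne\{0\}$ and every $1<p<\infty$.
\begin{enumerate}[\rm(i)]
\item Every action $\alpha$ of $G$ on $X$ satisfies
\[
S_p(\alpha)\le C_D\,\|\alpha\|^2\,\beta_p^+(X).
\]
\item If $G$ is not compact, then for every $M\ge1$,
\[
\tfrac1{100}\,M^2\beta_p^+(X)\le\sup_\alpha S_p(\alpha)\le C_D\,M^2\beta_p^+(X),
\]
where $\alpha$ runs over the actions of $G$ on $L_p([0,1];X)$ with $\|\alpha\|\le M$. For $M=1$ the lower bound holds for a single measure-preserving action. In particular, $S_p(\alpha)<\infty$ for all actions on $L_p([0,1];X)$ if and only if $X$ is a $\mathrm{UMD}^+$ space.
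\end{enumerate}
\end{thm}

Thus the bound is sharp in $M$, $p$ and $X$ simultaneously. In the setting of Theorem~A we obtain the optimal order of the constant.

\begin{cor}\label{cor:nc}
Inequality \eqref{eq:A} holds with
\[
C=C_D'\,\|\alpha\|^2\frac{p^2}{p-1},
\]
where $C'_D$ depends only on $D$. Conversely, there is an absolute constant $c>0$ with the following property. If $G$ is not compact, $1<p<\infty$ and $M\ge1$, then there are $\M$ and an action on $L_p(\M)$ with $\|\alpha\|\le M$ for which \eqref{eq:A} requires $C\ge cM^2p^2/(p-1)$. For $M=1$ this action is given by trace-preserving automorphisms.
\end{cor}

\begin{remark}
The closest characterization that we know is \cite[Theorem 2.2]{vN}, which identifies $\beta_p^+(X)$ with the dimension-free constant for randomized increments of the Walsh and Ornstein--Uhlenbeck semigroups. Bounds linear in the UMD constant are known for certain even singular integrals \cite{GMS,PS}. They cannot be taken for granted, since for the Hilbert transform the quadratic bound is sharp \cite{LvN}. We do not treat the weak type $(1,1)$ inequality of \cite[Theorem 1.1(ii)]{HLRX} or the more general metrics discussed there, and we do not optimize the dependence on $D$.
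\end{remark}

Our second result removes the growth assumption. Call a sequence $(\mu_n)$ of compactly supported, absolutely continuous probability measures on $G$ a \emph{two-sided Reiter sequence} if
\[
\lim_{n\to\infty}\ \sup_{g,h\in C}\|\delta_g*\mu_n*\delta_h-\mu_n\|=0\qquad\text{for every compact }C\subseteq G.
\]
The uniform measures on a two-sided F{\o}lner sequence in a unimodular group are an example. Every $\sigma$-compact amenable group has such a sequence: take $\nu_n*\check\nu_n$, where $(\nu_n)$ is a left Reiter sequence and $\check\nu$ denotes the image of $\nu$ under inversion. Write $\alpha(\mu)x=\int\alpha_gx\,d\mu(g)$, and define $S_p(\alpha;(\mu_n))$ in the same way as $S_p(\alpha)$, with $\alpha(\mu_n)$ in place of $A_n$.

\begin{thm}\label{thm:amen}
Let $G$ be a $\sigma$-compact amenable locally compact group. Every two-sided Reiter sequence has a subsequence $(\mu_{n_k})$ such that
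\[
S_p(\alpha;(\mu_{n_k}))\le10\,\|\alpha\|^2\beta_p^+(X)
\]
for all $1<p<\infty$ and all actions $\alpha$ on all Banach spaces $X\ne\{0\}$. If $G$ is not compact, the lower bound of Theorem~\ref{thm:main}(ii) holds for every two-sided Reiter sequence.
\end{thm}

Earlier results in this direction include the fluctuation bounds on uniformly convex spaces of Avigad and Rute \cite{AR} and Warren \cite{War}, and the estimates of \cite{CW} for noncommutative $L_p$-spaces along specially constructed F{\o}lner sequences. The next statement shows that one cannot avoid passing to a subsequence, even for balls and for $X=\mathbb C$.

\begin{prop}\label{prop:growth}
Let $G$ be a finitely generated group with a nontrivial character $\chi:G\to\{\pm1\}$. There is a finite symmetric generating set $V\ni e$ for which $S_2(\chi)<\infty$ implies $\log v(r)=o(\sqrt r)$. If $G$ is residually nilpotent, then, for this $V$, we have $S_2(\chi)<\infty$ if and only if $G$ has polynomial growth.
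\end{prop}

In particular, the inequality fails for Grigorchuk's group \cite{Gri84}, which is a residually finite $2$-group of intermediate growth.

Our approach to Theorem~\ref{thm:main} is probabilistic. It uses neither Theorem~A nor Calder\'on--Zygmund theory, interpolation or transference. We run a binary branching random walk on $G$ whose steps shrink geometrically, and attach the vector $\alpha_zx$ to a leaf located at $z$. Seen from a random leaf, the dyadic martingale of this function becomes, on average, a sequence of smooth means of $x$. This is a variant of Rota's dilation \cite{Rota}. The difficulty is that $A_{r_i}-A_{r_{i-1}}$ is rough: one scale may contain arbitrarily many thin annuli, each with its own sign. Two facts resolve this. First, on a tree one may give independent signs to all the vertices of an arbitrary antichain, and still apply \eqref{eq:beta} only once. Second, the particles which stay close to a given sphere are dominated by a subcritical branching process, so that each annulus can be represented by at most two vertices.

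The paper is organized as follows. Section~\ref{sec:pre} collects martingale facts and a boundary estimate for balls. Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main}(i) to an inequality for annuli, which is proved in Sections~\ref{sec:tree} and~\ref{sec:brw}. Section~\ref{sec:lower} contains the lower bounds and the proof of Corollary~\ref{cor:nc}. Theorem~\ref{thm:amen} and Proposition~\ref{prop:growth} are proved in Section~\ref{sec:amen}.

From now on $1<p<\infty$ is fixed and $\beta=\beta_p^+(X)$. In proving upper bounds we assume $\beta<\infty$ and write $M=\|\alpha\|$. All radii are integers.

\section{Preliminaries and a technical lemma}\label{sec:pre}

\subsection{Random sums and martingales}
We refer to \cite{HNVW} for background. The norm $\|\cdot\|_\Rad$ satisfies the contraction principle: $\|(c_iy_i)_i\|_\Rad\le\max_i|c_i|\,\|(y_i)_i\|_\Rad$ for real $c_i$. In particular, it does not increase when terms are deleted. By approximation, it suffices to test \eqref{eq:beta} on \emph{simple} martingales, that is, those taking finitely many values. By Fubini's theorem,
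\begin{equation}\label{eq:fubini}
\beta_p^+(L_p([0,1];X))=\beta_p^+(X).
\end{equation}
Inequality \eqref{eq:beta} remains true when $f_0\ne0$: apply it to $0,\eps f_0,\dots,\eps f_K$, where $\eps$ is an independent sign, and delete the first difference.

If $T_i$ are bounded $X$-valued random variables and $z$ is a random element of $G$, possibly dependent on them, then Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\big\|\big(\E[\alpha_z^{-1}T_i]\big)_i\big\|_\Rad\le M\big(\E\|(T_i)_i\|_\Rad^p\big)^{1/p}.
\end{equation}
Independent random elements of $G$ are always realized as coordinates on a finite power of $G$ with the Radon product measure, and conditional expectations are partial integrals.

\subsection{Noncommutative $L_p$-spaces}
The column norm of a finite sequence $(y_i)$ in $L_p(\M)$ is $\|(\sum_iy_i^*y_i)^{1/2}\|_p$, and its row norm is the column norm of $(y_i^*)$. The norm of $L_p(\M;\ell_2^{rc})$ is the maximum of the two if $p\ge2$, and is the norm of the sum of the column and row spaces if $p<2$. For Corollary~\ref{cor:nc} we need two known results. There is an absolute constant $C_0$ such that, for all semifinite $\M$ and all $1<p<\infty$,
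\begin{equation}\label{eq:known}
\|(y_i)_i\|_{L_p(\M;\ell_2^{rc})}\le C_0\|(y_i)_i\|_\Rad,\qquad \beta_p^+(L_p(\M))\le C_0\frac{p^2}{p-1}.
\end{equation}
The first is the lower Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}, see also \cite{PX}. The second holds even for the UMD constant, by a theorem of Randrianantoanina \cite{Ran}.

\subsection{Balls and boundary properties}
Let $G$ be noncompact and of polynomial growth, and let $|g|=\min\{r\ge0:g\in B_r\}$, where $B_0=\{e\}$. Since $G$ is not compact, it has elements of every length. For $r,s\ge0$ define the Borel set
\[
\partial_sB_r=\{y\in G:\ yB_s\text{ meets both }B_r\text{ and }G\setminus B_r\}.
\]
Note that $\partial_0B_r=\emptyset$. The next lemma is a local form of the annular decay property. Its proof follows the argument of Colding--Minicozzi \cite{CM} and Tessera \cite{Tes}.

\begin{lem}\label{lem:thin}
Let $\eta=\log_{10}(1+D^{-4})$. For $r\ge0$, $1\le s\le t$ and $z\in G$,
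\[
m(zB_t\cap\partial_sB_r)\le2D(s/t)^\eta\,v(t).
\]
\end{lem}

\begin{proof}
Let $y\in\partial_sB_r$, so that $r-s<|y|\le r+s$. We claim that $yB_{9s}\setminus\partial_sB_r$ contains a set $y'B_s$. If $r\ge2s$, let $y'$ be the prefix of length $r-2s$ of a shortest word for $y$. Then $y'B_s\subseteq yB_{4s}$, and $uB_s\subseteq B_r$ for all $u\in y'B_s$. If $r<2s$, take any $y'$ with $|y'|=5s$. Then $y'B_s\subseteq yB_{9s}$, and $uB_s\cap B_r=\emptyset$ for all $u\in y'B_s$. This proves the claim.

Put $U_s=zB_{t+s}\cap\partial_sB_r$. For $y\in U_s$ we have $yB_{9s}\subseteq U_{10s}$. By the claim and Fubini's theorem,
\[
v(s)\,m(U_s)\le\int_{U_s}m(yB_{9s}\setminus U_s)\,dm(y)\le v(9s)\,m(U_{10s}\setminus U_s).
\]
Since $v(9s)\le D^4v(s)$, we get $m(U_{10s})\ge10^\eta m(U_s)$ for every $s\ge1$. For $j=\lfloor\log_{10}(t/s)\rfloor$ we have $U_{10^js}\subseteq zB_{2t}$, and so $m(U_s)\le10^{-\eta j}Dv(t)\le2D(s/t)^\eta v(t)$.
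\end{proof}

The uniform measures on the balls $B_r$ form a two-sided Reiter sequence. Indeed, $V^2$ is a neighborhood of $e$, so every compact set lies in some $B_s$. For $g,h\in B_s$ and $r\ge2s$, the set $gB_rh$ has measure $v(r)$, and $gB_rh\setminus B_r\subseteq B_{2r}\cap\partial_{2s}B_r$ has measure at most $2D^2(s/r)^\eta v(r)$.

\section{Proof strategy of Theorem \ref{thm:main}}\label{sec:strategy}

In proving Theorem~\ref{thm:main}(i) we may assume that $G$ is not compact. Otherwise, replace $(G,V)$ by $(G\times\Z,V\times\{-1,0,1\})$ and let $\Z$ act trivially. This does not change the averages, and at most doubles $D$.

Fix an integer $L\ge5$, depending only on $D$, such that
\begin{equation}\label{eq:L}
4D(L-1)^{-\eta}\le\tfrac16 .
\end{equation}
An \emph{annulus} is a set $B_b\setminus B_a$ with $-1\le a<b$, where $B_{-1}=\emptyset$. Thus balls count as annuli. The main estimate is the following.

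\begin{thm}\label{thm:annuli}
For every $x\in X$ and $N\ge1$ there are $x_0,\dots,x_{N-1}\in X$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For all $0\le k_0\le k_1\le\dots\le k_J<N$,
\[
\|(x_{k_i}-x_{k_{i-1}})_i\|_\Rad\le\beta M^2\|x\|.
\]
\item If, for each $0\le n<N$, $\mathcal R_n$ is a family of pairwise disjoint annuli contained in $B_{L^n}$, then
\[
\Big\|\Big(\frac1{v(L^n)}\int_R(\alpha_gx-x_n)\,dm(g)\Big)_{0\le n<N,\ R\in\mathcal R_n}\Big\|_\Rad\le72D^4\beta M^2\|x\|.
\]
\end{enumerate}
\end{thm}

We deduce the upper bound from it by the usual separation of long and short increments \cite{Bou89,JKRW}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $r\ge1$ let $n(r)$ be the least $n\ge0$ with $r\le L^n$. With $\Lambda=D^{\lceil\log_2L\rceil}$ we have
\begin{equation}\label{eq:Lambda}
v(r)\le v(L^{n(r)})\le\Lambda v(r).
\end{equation}
Given $x$ and $1\le r_0<\dots<r_J$, apply Theorem~\ref{thm:annuli} with $N>n(r_J)$. Put
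\[
d_r=A_rx-x_{n(r)},\qquad K=72\Lambda D^4\beta M^2\|x\|.
\]
Apply Theorem~\ref{thm:annuli}(ii) with at most one ball in each $\mathcal R_n$. By \eqref{eq:Lambda} and the contraction principle,
\begin{equation}\label{eq:oneball}
\|(d_r)_{r\in I}\|_\Rad\le K\quad\text{whenever $n(\cdot)$ is injective on }I\subseteq\{1,\dots,r_J\}.
\end{equation}

\emph{Long increments.} Let $\mathrm L=\{i:n(r_{i-1})<n(r_i)\}$. We write
\[
A_{r_i}x-A_{r_{i-1}}x=d_{r_i}-d_{r_{i-1}}+(x_{n(r_i)}-x_{n(r_{i-1})}).
\]
The map $n(\cdot)$ is injective on $\{r_i:i\in\mathrm L\}$ and on $\{r_{i-1}:i\in\mathrm L\}$. By \eqref{eq:oneball} and Theorem~\ref{thm:annuli}(i), the indices in $\mathrm L$ contribute at most $2K+\beta M^2\|x\|$.

\emph{Short increments.} Let $\mathrm S_n=\{i:n(r_{i-1})=n(r_i)=n\}$. For $i\in\mathrm S_n$,
\[
A_{r_i}x-A_{r_{i-1}}x=\frac1{v(r_i)}\int_{B_{r_i}\setminus B_{r_{i-1}}}(\alpha_gx-x_n)\,dm(g)-t_id_{r_{i-1}},
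\]
where $t_i=1-v(r_{i-1})/v(r_i)$. The integrals, taken over all $n$ and $i\in\mathrm S_n$, contribute at most $K$, by Theorem~\ref{thm:annuli}(ii) and \eqref{eq:Lambda}. Moreover,
\[
\sum_{i\in\mathrm S_n}t_i\le\sum_{i\in\mathrm S_n}\log\frac{v(r_i)}{v(r_{i-1})}\le\log\Lambda .
\]
Hence there is a random set $I\subseteq\bigcup_n\mathrm S_n$ which contains at most one index from each $\mathrm S_n$ and satisfies $\Prob(i\in I)=t_i/\log\Lambda$. By convexity and \eqref{eq:oneball},
\[
\big\|(t_id_{r_{i-1}})_{i\in\bigcup_n\mathrm S_n}\big\|_\Rad\le\log\Lambda\cdot\E\|(d_{r_{i-1}})_{i\in I}\|_\Rad\le K\log\Lambda .
\]
This proves the assertion with $C_D=1+72\Lambda D^4(3+\log\Lambda)$.
\end{proof}

\section{Proof of Theorem \ref{thm:annuli}: An inequality on the binary tree}\label{sec:tree}

Let $\mathbb T$ be the tree of words in $\{0,1\}$ of length at most $N$. The \emph{height} $h(w)$ of a vertex $w$ is $N$ minus its length, and $\mathbb T_0$ is the set of leaves, that is, of vertices of height $0$. We write $u\preceq w$, and say that $u$ is \emph{below} $w$, if $w$ is a prefix of $u$; equality is allowed. An \emph{antichain} is a set of pairwise incomparable vertices. The parent of $w$ is denoted by $\widehat w$ and its sibling by $w'$. For a leaf $\theta$, let $\theta_n$ be its ancestor of height $n$, so that $\theta_0=\theta$, and let $\theta_n'$ be the sibling of $\theta_n$.

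Let $\bar\nu_w$ be the uniform probability measure on the leaves below $w$. For $F:\mathbb T_0\to X$ put $F_w=\int F\,d\bar\nu_w$. If $\theta$ is uniformly distributed, then $F_{\theta_N},\dots,F_{\theta_0}$ is a martingale. The norm $\|F\|_p$ and the expectation $\E_\theta$ refer to the uniform measure.

\begin{prop}\label{prop:tree}
For each leaf $\theta$ and each $0\le n<N$, let $\mathcal L_n(\theta)$ be an antichain of vertices below $\theta_n'$. Then, for every $F:\mathbb T_0\to X$,
\[
\Big(\E_\theta\Big\|\big(2^{h(w)-n}(F_w-F_{\theta_n})\big)_{0\le n<N,\ w\in\mathcal L_n(\theta)}\Big\|_\Rad^p\Big)^{1/p}\le18\beta\|F\|_p .
\]
\end{prop}

The antichains may depend on $\theta$ in an arbitrary way. To prove the proposition we apply \eqref{eq:beta} on a randomly pruned tree. Independently for each vertex $w$ which is not a leaf, choose the weights of its children:
\[
(t_{w0},t_{w1})=(\tfrac12,\tfrac12),\ (1,0),\ (0,1)\qquad\text{with probabilities }\tfrac12,\ \tfrac14,\ \tfrac14 .
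\]
Define random probability measures by $\nu_u=\delta_u$ for leaves $u$, and $\nu_w=t_{w0}\nu_{w0}+t_{w1}\nu_{w1}$ otherwise. Then $\E\nu_w=\bar\nu_w$. Let $\mathsf Q_w$ be the law of $Z\nu_w$, where $Z$ is uniform on $\{0,1\}$ and independent of $\nu_w$. The next lemma shows that this single law produces independent signs along every antichain.

\begin{lem}\label{lem:coupling}
Let $s\in\mathbb T$ and let $\mathcal L$ be an antichain below $s$ which is \emph{complete}, in the sense that every leaf below $s$ is below a member of $\mathcal L$. Then there are, on some probability space, a random measure $\xi_s$ with law $\mathsf Q_s$ and independent uniform signs $(\eps_w)_{w\in\mathcal L}$ such that
\[
\E\big[\xi_s\,\big|\,(\eps_w)_{w\in\mathcal L}\big]=\sum_{w\in\mathcal L}2^{h(w)-h(s)}\,\frac{1+\eps_w}2\,\bar\nu_w .
\]
\end{lem}

\begin{proof}
We use induction on $h(s)$. If $\mathcal L=\{s\}$, take $\xi_s=\frac12(1+\eps_s)\nu_s$ with $\eps_s$ independent of $\nu_s$. Otherwise $\mathcal L$ splits into complete antichains below $s0$ and $s1$. Carry out the construction for these two independently, take a further independent variable $Z$, uniform on $\{0,1\}$, and set
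\[
\xi_s=\begin{cases}\frac12(\xi_{s0}+\xi_{s1})&\text{if }\xi_{s0}\ne0\text{ and }\xi_{s1}\ne0,\\ Z(\xi_{s0}+\xi_{s1})&\text{otherwise.}\end{cases}
\]
In both cases the average of $\xi_s$ over $Z$ is $\frac12(\xi_{s0}+\xi_{s1})$, which gives the formula. The law of $\xi_s$ is the mixture of the laws of $\frac12(\nu_{s0}+\nu_{s1})$, $\nu_{s0}$, $\nu_{s1}$ and $0$ with weights $\frac14,\frac18,\frac18,\frac12$. This is $\mathsf Q_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
By the contraction principle we may enlarge the antichains, so we assume that each $\mathcal L_n(\theta)$ is complete below $\theta_n'$.

\emph{Step 1: the martingale.} Choose the weights as above, and then choose a leaf $\theta$ according to the measure $\nu_\emptyset$ attached to the root. Unconditionally, $\theta$ is uniform. Put $Y_w=\int F\,d\nu_w$. If we first reveal the weights and then $\theta_{N-1},\dots,\theta_0$, the sequence $Y_{\theta_N},\dots,Y_{\theta_0}=F(\theta)$ is a martingale. With $Z_n=2t_{\theta_n'}$ we have
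\begin{equation}\label{eq:rec}
Y_{\theta_{n+1}}-Y_{\theta_n}=\tfrac12Z_n(Y_{\theta_n'}-Y_{\theta_n}).
\end{equation}
Hence \eqref{eq:beta} gives
\begin{equation}\label{eq:step1}
\Big\|\sum_n\eps_nZ_n(Y_{\theta_n'}-Y_{\theta_n})\Big\|_p\le2\beta\|F\|_p,
\end{equation}
where the norm on the left is taken over all the randomness.

As in the spine method of \cite{LyPP}, we now condition on $\theta$. The conditional law of the weights has density $\prod_{n<N}2t_{\theta_n}$ with respect to their original law. So the pairs of weights remain independent, and only the pairs $(t_{\theta_n},t_{\theta_n'})$ change their law. Each of these equals $(\frac12,\frac12)$ or $(1,0)$, with probability $\frac12$ each. Thus, given $\theta$, the variables $Z_n$ and $\nu_{\theta_n'}$, $0\le n<N$, are all independent, each $Z_n$ is uniform on $\{0,1\}$, and each $\nu_{\theta_n'}$ has its original law.

\emph{Step 2: removing the terms $Y_{\theta_n}$.} Let $\mathcal G$ be the $\sigma$-algebra generated by $\theta$, $(Z_n)$ and $(\eps_n)$. Given $\mathcal G$, the variables
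\[
U_n=Y_{\theta_n'}-F_{\theta_n'}
\]
are independent and centered. By \eqref{eq:rec} and induction,
\[
Y_{\theta_n}-\E[Y_{\theta_n}|\mathcal G]=\sum_{k<n}b_{n,k}U_k
\]
with real coefficients $b_{n,k}$ depending only on $(Z_j)$. Subtracting from the sum in \eqref{eq:step1} its conditional expectation given $\mathcal G$, we obtain
\[
\Big\|\sum_k\kappa_kU_k\Big\|_p\le4\beta\|F\|_p,\qquad\kappa_k=\eps_kZ_k-\sum_{n>k}\eps_nZ_nb_{n,k}.
\]
Changing the signs of independent centered summands at most doubles the $L_p$-norm of their sum, since each subsum is a conditional expectation of the full sum. We use this conditionally on $\mathcal G$ and get $\|\sum_k\eps_k\kappa_kU_k\|_p\le8\beta\|F\|_p$. The average of $\eps_k\kappa_k$ over the signs is $Z_k$. Therefore
\begin{equation}\label{eq:step2}
\Big\|\sum_nZ_nU_n\Big\|_p\le8\beta\|F\|_p .
\end{equation}

\emph{Step 3: the antichains.} Fix $\theta$. The measures $\xi_n=Z_n\nu_{\theta_n'}$ are independent with laws $\mathsf Q_{\theta_n'}$, and $Z_nU_n=\int(F-F_{\theta_n'})\,d\xi_n$. We may thus realize them by Lemma~\ref{lem:coupling}, applied to $\mathcal L_n(\theta)$, independently for different $n$. By completeness, $\sum_{w\in\mathcal L_n(\theta)}2^{h(w)-n}(F_w-F_{\theta_n'})=0$. So the conditional expectation of $\sum_nZ_nU_n$ given the signs $\eps_w$ is
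\[
\frac12\sum_n\sum_{w\in\mathcal L_n(\theta)}\eps_w2^{h(w)-n}(F_w-F_{\theta_n'}).
\]
By Jensen's inequality and \eqref{eq:step2}, the proposition holds with $F_{\theta_n'}$ in place of $F_{\theta_n}$ and with constant $16\beta$.

The difference between the two random sums is
\[
\sum_n\zeta_n(F_{\theta_n'}-F_{\theta_n})=2\sum_n\zeta_n(F_{\theta_{n+1}}-F_{\theta_n}),\qquad\zeta_n=\sum_{w\in\mathcal L_n(\theta)}\eps_w2^{h(w)-n}.
\]
For fixed $\theta$ the $\zeta_n$ are independent and symmetric, and $|\zeta_n|\le1$. By the contraction principle and \eqref{eq:beta}, this difference has norm at most $2\beta\|F\|_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:annuli}: A branching random walk}\label{sec:brw}

\subsection{The walk and the proof of Theorem \ref{thm:annuli}(i)}
For the vertices $w\in\mathbb T$ other than the root, let $g_w$ be independent random elements of $G$, with $g_w$ uniformly distributed on $B_{4L^{h(w)}}$. Define positions by $z_\emptyset=e$ and $z_w=z_{\widehat w}\,g_w$, and put
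\[
F(u)=\alpha_{z_u}x,\qquad u\in\mathbb T_0 .
\]
Then $\|F\|_p\le M\|x\|$ for every realization of the walk. Set $\rho_0=0$ and $\rho_{k+1}=\rho_k+4L^k$, so that
\begin{equation}\label{eq:rho}
\rho_k\le\frac{4L^k}{L-1}\le L^k .
\end{equation}

Fix a leaf $\theta$ and look at the walk from $z_\theta$. That is, put
\[
y_w=z_\theta^{-1}z_w,\qquad\Phi_w=\alpha_{z_\theta}^{-1}F_w=2^{-h(w)}\sum_{u\in\mathbb T_0,\ u\preceq w}\alpha_{y_u}x .
\]
The variable $\Phi_{\theta_n}$ depends only on the $g_w$ with $w$ strictly below $\theta_n$. We define
\[
x_n=\E\,\Phi_{\theta_n}.
\]
The law of the walk is invariant under automorphisms of $\mathbb T$, so $x_n$ does not depend on $\theta$. Now let $\theta$ be uniform and independent of the walk. For each realization of the walk, apply \eqref{eq:beta} to the martingale $F_{\theta_{k_J}},\dots,F_{\theta_{k_0}}$. Then \eqref{eq:jensen} with $z=z_\theta$ gives Theorem~\ref{thm:annuli}(i).

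\subsection{Representing an annulus by two vertices}
Fix a leaf $\theta$, an integer $0\le n<N$ and an annulus $R=B_b\setminus B_a\subseteq B_{L^n}$. For $w\preceq\theta_n'$ let
\[
Q_w=y_wB_{\rho_{h(w)}} .
\]
Then $Q_u\subseteq Q_w$ if $u\preceq w$, and $Q_u=\{y_u\}$ if $u$ is a leaf. The following terms refer only to vertices below $\theta_n'$. Such a vertex $w$ is
\begin{itemize}
\item an \emph{interior} vertex if $Q_w\subseteq R$;
\item a \emph{boundary} vertex if $Q_w$ meets both $B_r$ and $G\setminus B_r$ for some $r\in\{a,b\}$;
\item an \emph{entrance} vertex if it is maximal among the interior vertices.
\end{itemize}
Descendants of interior vertices are interior, and ancestors of boundary vertices are boundary vertices. No vertex is of both kinds. If $w\ne\theta_n'$ is an entrance vertex, then $Q_{\widehat w}$ meets both $R$ and its complement, so $\widehat w$ is a boundary vertex. Finally, for each leaf $u\preceq\theta_n'$,
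\begin{equation}\label{eq:partition}
\one_R(y_u)=\#\{w:\ w\text{ is an entrance vertex and }u\preceq w\}.
\end{equation}

Call an entrance vertex $w$ \emph{selected} if either $w=\theta_n'$, or else the following two conditions hold: $\widehat w$ is the only boundary vertex of height $h(w)+1$, and $w'$ is not a boundary vertex. Let $\mathcal H_w$ be the $\sigma$-algebra generated by all the $g_u$, except those for which $u$ is below $\theta_n'$ and incomparable with $w$. The event that $w$ is an entrance vertex belongs to $\mathcal H_w$.

\begin{lem}\label{lem:select}
Any two distinct selected vertices are siblings. On the event that $w$ is an entrance vertex,
\[
\Prob(w\text{ is selected}\mid\mathcal H_w)\ge\tfrac12 .
\]
\end{lem}

\begin{proof}
If $\theta_n'$ is an entrance vertex, it is the only one and it is selected. Suppose that $w\ne\theta_n'$ is selected. Neither child of $\widehat w$ is a boundary vertex, so $\widehat w$ is the unique boundary vertex of minimal height. This determines $\widehat w$ and proves the first assertion.

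Let $u\preceq\theta_n'$ have height $j$. Given all the variables other than $g_u$, the point $y_u$ is uniformly distributed on $y_{\widehat u}B_{4L^j}$. The vertex $u$ is a boundary vertex exactly when $y_u\in\partial_{\rho_j}B_a\cup\partial_{\rho_j}B_b$, where $\partial_sB_{-1}=\emptyset$. By Lemma~\ref{lem:thin}, \eqref{eq:rho} and \eqref{eq:L}, this has conditional probability at most $q=1/6$. Consequently, if $u_1,\dots,u_l$ is a descending path below $\theta_n'$ whose vertices are all incomparable with $w$, then
\[
\Prob(u_1,\dots,u_l\text{ are all boundary vertices}\mid\mathcal H_w)\le q^l,
\]
as one sees by integrating in $g_{u_l},\dots,g_{u_1}$, in this order.

Now let $w\ne\theta_n'$. A vertex $u\ne\widehat w$ of height $h(w)+1$ is the end of such a path which starts at a child of an ancestor of $w$. For each $l\ge1$, there are at most $2^{l-1}$ vertices $u$ for which this path has $l$ vertices. If $u$ is a boundary vertex, then so are all the vertices of the path. Taking $w'$ into account as well, we see that an entrance vertex $w$ fails to be selected with conditional probability at most
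\[
q+\sum_{l\ge1}2^{l-1}q^l=\frac16+\frac14<\frac12 .\qedhere
\]
\end{proof}

Let $c_w=1/\Prob(w\text{ is selected}\mid\mathcal H_w)$ if $w$ is selected, and $c_w=0$ otherwise. By Lemma~\ref{lem:select},
\begin{equation}\label{eq:c}
0\le c_w\le2,\qquad\E[c_w\mid\mathcal H_w]=\one_{\{w\text{ is an entrance vertex}\}} .
\end{equation}
With $\Gamma_n=\{g_{\theta_n}\in B_{L^n}\}$, define
\[
T_{n,R}(\theta)=\one_{\Gamma_n}\sum_{w\preceq\theta_n'}c_w\,2^{h(w)-n}(F_w-F_{\theta_n}).
\]
This sum has at most two nonzero terms. Nevertheless, on average it recovers the integral over $R$ exactly.

\begin{lem}\label{lem:mean}
For every leaf $\theta$,
\[
\E\big[\alpha_{z_\theta}^{-1}T_{n,R}(\theta)\big]=\frac{v(L^n)}{v(4L^n)^2}\int_R(\alpha_gx-x_n)\,dm(g).
\]
\end{lem}

\begin{proof}
The event $\Gamma_n$ and the variables $\Phi_w$ and $\Phi_{\theta_n}$ are $\mathcal H_w$-measurable. By \eqref{eq:c} and \eqref{eq:partition}, the left-hand side equals
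\begin{align*}
&\E\Big[\one_{\Gamma_n}\sum_{w\text{ entrance}}2^{h(w)-n}(\Phi_w-\Phi_{\theta_n})\Big]\\
&\qquad=2^{-n}\sum_{u\in\mathbb T_0,\ u\preceq\theta_n'}\E\big[\one_{\Gamma_n}\one_R(y_u)(\alpha_{y_u}x-\Phi_{\theta_n})\big].
\end{align*}
Fix one of these $2^n$ leaves $u$. We have $y_u=k_1^{-1}g_{\theta_n'}k_2$, where $k_1=g_{\theta_n}\cdots g_{\theta_0}$ and $k_2=z_{\theta_n'}^{-1}z_u$. None of $k_1$, $k_2$, $\Gamma_n$ and $\Phi_{\theta_n}$ depends on $g_{\theta_n'}$. On $\Gamma_n$, \eqref{eq:rho} gives $|k_1|\le2L^n$ and $|k_2|\le L^n$, so that $k_1Rk_2^{-1}\subseteq B_{4L^n}$. Integrating first in $g_{\theta_n'}$ and using unimodularity, we find that the expectation corresponding to $u$ is
\[
\frac1{v(4L^n)}\,\E\Big[\one_{\Gamma_n}\int_R(\alpha_gx-\Phi_{\theta_n})\,dm(g)\Big].
\]
It remains to note that $\Gamma_n$ is independent of $\Phi_{\theta_n}$ and has probability $v(L^n)/v(4L^n)$.
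\end{proof}

\subsection{Proof of Theorem \ref{thm:annuli}(ii)}
Fix a realization of the walk. For given $\theta$ and $n$, entrance vertices of different annuli in $\mathcal R_n$ are incomparable, because the annuli are disjoint. Hence the entrance vertices of all $R\in\mathcal R_n$ together form an antichain below $\theta_n'$. For $j\in\{0,1\}$, let $\mathcal L_n^j(\theta)$ be the set of those which are selected and whose last letter is $j$. By Lemma~\ref{lem:select}, each annulus contributes at most one vertex to $\mathcal L_n^j(\theta)$. The triangle inequality, the contraction principle and \eqref{eq:c} therefore give
\[
\|(T_{n,R}(\theta))_{n,R}\|_\Rad\le2\sum_{j=0}^1\Big\|\big(2^{h(w)-n}(F_w-F_{\theta_n})\big)_{n,\ w\in\mathcal L_n^j(\theta)}\Big\|_\Rad .
\]
By Proposition~\ref{prop:tree},
\[
\big(\E_\theta\|(T_{n,R}(\theta))_{n,R}\|_\Rad^p\big)^{1/p}\le72\beta\|F\|_p\le72\beta M\|x\|.
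\]
We now average over the walk, and apply \eqref{eq:jensen} with $z=z_\theta$ together with Lemma~\ref{lem:mean}. This yields
\[
\Big\|\Big(\frac{v(L^n)}{v(4L^n)^2}\int_R(\alpha_gx-x_n)\,dm(g)\Big)_{n,R}\Big\|_\Rad\le72\beta M^2\|x\|.
\]
Since $v(4L^n)^2\le D^4v(L^n)^2$, the contraction principle completes the proof of Theorem~\ref{thm:annuli}, and hence of Theorem~\ref{thm:main}(i).\qed

\section{Proof of Theorem \ref{thm:main}(ii) and Corollary \ref{cor:nc}: Lower bounds}\label{sec:lower}

In this section $G$ is a $\sigma$-compact, noncompact, locally compact group and $(\mu_n)$ is a two-sided Reiter sequence. Let $\mathsf N$ be a norm on the finitely supported sequences in $X$ which is invariant under permutations and changes of sign, and satisfies $\mathsf N(y,0,0,\dots)=\|y\|$. Such a norm does not increase when terms are deleted. All the lower bounds follow from the next statement.

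\begin{prop}\label{prop:lower}
Let $(f_k)_{k=0}^K$ be a simple $X$-valued martingale with $f_0=0$ and $\|f_K\|_p=1$, and let $M\ge1$. There are an action $\alpha$ on $L_p([0,1];X)$ with $\|\alpha\|\le M$, a vector $x\ne0$ and a finite increasing sequence $(n_i)$ such that
\[
\big\|\mathsf N\big((\alpha(\mu_{n_i})x-\alpha(\mu_{n_{i-1}})x)_i\big)\big\|_p\ge\frac{M^2}{100}\,\big\|\mathsf N\big((f_k-f_{k-1})_k\big)\big\|_p\,\|x\|_p .
\]
If $M=1$, then $\alpha$ is induced by a measure-preserving action which depends only on $G$ and $(\mu_n)$.
\end{prop}

We first place the differences of the martingale at widely separated scales, an idea which goes back to Bourgain \cite{Bou83}. We then gain the factor $M^2$ by a similarity. This second step was suggested by Pisier's theorem \cite{Pis} that the exponent $2$ in Dixmier's unitarization bound is optimal for infinite amenable groups.

\subsection{Martingales as ergodic averages}
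The functions $\zeta_n=(d\mu_n/dm)^{1/2}$ are compactly supported unit vectors in $L_2(G)$. Let $\lambda$ be the left regular representation. For every compact $C\subseteq G$,
\begin{equation}\label{eq:reiter}
\sup_{g\in C}\|\lambda_g\zeta_n-\zeta_n\|_2\to0\qquad\text{and}\qquad\sup_{g\in G}\mu_n(gC)\to0 .
\end{equation}
The first limit follows from $\|\lambda_g\zeta_n-\zeta_n\|_2^2\le\|\delta_g*\mu_n-\mu_n\|$. For the second, given $l$, choose $h_1,\dots,h_l$ such that the sets $Ch_j$ are disjoint. Then $l\mu_n(gC)\le\sum_j\mu_n(gCh_j)+o(1)\le1+o(1)$, uniformly in $g$.

Let $H$ be the closed real span of all the $\lambda_g\zeta_n$. It is separable, since $G$ is $\sigma$-compact. Let $(\Omega,\Prob)$ be the probability space generated by independent isonormal Gaussian processes $W_0,W_1,\dots$ on $H$. The formula $\sigma_gW_j(\xi)=W_j(\lambda_g\xi)$ defines a representation of $G$ by measure-preserving automorphisms of the measure algebra of $\Omega$, hence by isometries of $L_p(\Omega;X)$.

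We use the following elementary fact. If $\psi:\R^l\to X$ is a simple Borel function and $\gamma,\gamma'$ are standard Gaussian vectors, then
\begin{equation}\label{eq:cont}
\|\psi(\gamma)-\psi(\gamma')\|_p\to0\quad\text{uniformly as }\|\gamma-\gamma'\|_2\to0 .
\end{equation}
To see this, approximate $\psi$ in $L_p$ of the Gaussian measure by bounded Lipschitz functions. In particular, $\sigma$ is strongly continuous.

\begin{lem}\label{lem:block}
Let $(f_k)$ be as in Proposition~\ref{prop:lower}. Let $\delta>0$, let $n\ge1$, and let $C\subseteq G$ be compact. There are integers $n<n_0<\dots<n_K$, a compact set $C'\supseteq C$, a sub-$\sigma$-algebra $\mathcal G$ on $\Omega$, an event $\Gamma\in\mathcal G$ of probability $\frac12$ and $x\in L_p(\Omega;X)$ such that, with $Ey=\one_\Gamma\E[y|\mathcal G]$:
\begin{enumerate}[\rm(a)]
\item $x$ vanishes on $\Gamma$ and $\|x\|_p=2^{1-1/p}$;
\item $\|E\sigma_gx\|_p\le\delta$ for all $g\notin C'\setminus C$;
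\item $\|E\sigma(\mu_{n_k})x-\one_\Gamma\tilde f_{K-k}\|_p\le\delta$ for $0\le k\le K$, where $(\tilde f_k)$ is a copy of $(f_k)$ independent of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_0,\dots,\gamma_K$ be independent standard Gaussian variables. We construct a copy $(\tilde f_k)$ of $(f_k)$ by using $\gamma_{K+1-k}$ to sample the $k$-th step from its conditional law. Then $\tilde f_K=\phi(\gamma_1,\dots,\gamma_K)$ for a simple Borel function $\phi$. Put
\begin{gather*}
\psi(t_0,\dots,t_K)=2\cdot\one_{\{t_0>0\}}\,\phi(t_1,\dots,t_K),\qquad x=\psi(\gamma_0,\dots,\gamma_K),\qquad\Gamma=\{\gamma_0\le0\},
\end{gather*}
and let $\mathcal G$ be generated by $\gamma_0,\dots,\gamma_K$. Then (a) holds, and $\E[x|\gamma_{k+1},\dots,\gamma_K]=\tilde f_{K-k}$ for $0\le k\le K$. In particular, $\E x=0$.

We take $\gamma_j=W_j(\xi_j)$, with vectors $\xi_j\in\{\zeta_1,\zeta_2,\dots\}$. Given $\kappa>0$, we use \eqref{eq:reiter} to choose $\xi_0,n_0,\xi_1,n_1,\dots,\xi_K,n_K$, in this order, as follows. Choose $\xi_k$ so that
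\[
\|\lambda_g\xi_k-\xi_k\|_2\le\kappa\qquad\text{for all }g\in C\cup\bigcup_{j<k}\operatorname{supp}\mu_{n_j}.
\]
Let $C_k\supseteq C$ be a compact set such that $\langle\lambda_g\xi_j,\xi_j\rangle=0$ for all $g\notin C_k$ and $j\le k$. Then choose $n_k$, larger than $n$ and than the preceding indices, with $\sup_g\mu_{n_k}(gC_k)\le\kappa$. Finally, put $C'=C_K$.

If $g\notin C'$, then $\sigma_gx$ is centered and independent of $\mathcal G$, so $E\sigma_gx=0$. If $g\in C$, then $\|E\sigma_gx\|_p\le\|\sigma_gx-x\|_p$, because $Ex=0$. By \eqref{eq:cont}, (b) holds when $\kappa$ is small.

To prove (c), fix $k$ and put
\[
\Theta_g=\psi\big(W_0(\lambda_g\xi_0),\dots,W_k(\lambda_g\xi_k),\gamma_{k+1},\dots,\gamma_K\big)-\tilde f_{K-k}.
\]
By \eqref{eq:cont} and the choice of $\xi_j$ for $j>k$, the norm $\|\sigma_gx-\tilde f_{K-k}-\Theta_g\|_p$ tends to $0$ with $\kappa$, uniformly for $g\in\operatorname{supp}\mu_{n_k}$. The variables $\Theta_g$ are uniformly bounded and take values in the finite-dimensional span of the range of $\psi$. If $g^{-1}g'\notin C_k$, then $\Theta_g$ and $\Theta_{g'}$ are conditionally independent and centered given $\gamma_{k+1},\dots,\gamma_K$, so their coordinates are orthogonal in $L_2$. The remaining pairs $(g,g')$ have $\mu_{n_k}\otimes\mu_{n_k}$-measure at most $\kappa$. Hence $\int\Theta_g\,d\mu_{n_k}(g)$ is $O(1)$ in $L_\infty$ and $O(\kappa^{1/2})$ in $L_2$, with constants depending only on $\psi$. It therefore tends to $0$ in $L_p$ with $\kappa$. Since $E$ is contractive and $E\tilde f_{K-k}=\one_\Gamma\tilde f_{K-k}$, (c) holds when $\kappa$ is small.
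\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Let $t=\max\{1,M/7\}$, $0<\delta\le1/t$ and $J=\lceil t^p\rceil$. Apply Lemma~\ref{lem:block} $J$ times, taking for $C$ and $n$ at each stage the set $C'$ and the last index of the preceding stage. This gives $x_j$, $\Gamma_j$ and $E_j$ for $1\le j\le J$. The $J$ sets $C'\setminus C$ are disjoint, and the $J$ blocks of indices together form an increasing sequence $(n_i)$.

The measure algebra of $\Omega\times[0,1]$ is separable and atomless, so we may identify $L_p([0,1];X)$ with $Y=L_p(\Omega\times[0,1];X)$. Let $\sigma$ act on the first variable. Divide $[0,1]$ into equal intervals $I_1,\dots,I_J$. Define $x\in Y$, a set $\Gamma$ and a contractive projection $E$ on $Y$ by using $x_j$, $\Gamma_j$ and $E_j$ on $\Omega\times I_j$. Then $\|x\|_p=2^{1-1/p}\in[1,2]$ and $Ex=0$. Each $g\in G$ is exceptional in Lemma~\ref{lem:block}(b) for at most one $j$, and therefore
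\begin{equation}\label{eq:small}
\|E\sigma_gx\|_p\le\delta+2J^{-1/p}\le3/t\qquad\text{for all }g\in G.
\end{equation}

Choose $x^*\in Y^*$ with $\langle x^*,x\rangle=\|x^*\|\|x\|_p=1$, and put $Py=\langle x^*,\one_{\Gamma^c}y\rangle x$. This is a contractive projection onto the span of $x$, and $PE=EP=0$. Hence
\[
U=I+(t-1)E+(t^{-1}-1)P\quad\text{has inverse}\quad U^{-1}=I+(t^{-1}-1)E+(t-1)P .
\]
Define $\alpha_g=U\sigma_gU^{-1}$. Both $U-(t-1)E$ and $U^{-1}-(t-1)P$ have norm at most $2$, and $\|E\sigma_gP\|\le3/t$ by \eqref{eq:small}. Thus
\[
\|\alpha_g\|\le\frac{3(t-1)^2}t+4(t-1)+4\le7t .
\]
If $t=1$, then $\alpha=\sigma$. So $\|\alpha\|\le M$ in all cases.

Since $EU=tE$ and $U^{-1}x=tx$, we have $E\alpha(\mu_n)x=t^2E\sigma(\mu_n)x$. Applying $E$ to each term of a sequence does not increase $\|\mathsf N(\cdot)\|_p$, by Jensen's inequality. After doing so, we keep on $\Omega\times I_j$ only the $K$ increments within the $j$-th block and use Lemma~\ref{lem:block}(c). We obtain
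\[
\big\|\mathsf N\big((\alpha(\mu_{n_i})x-\alpha(\mu_{n_{i-1}})x)_i\big)\big\|_p\ge t^2\Big(2^{-1/p}\big\|\mathsf N\big((f_k-f_{k-1})_k\big)\big\|_p-2K\delta\Big).
\]
As $2^{-1/p}=\|x\|_p/2$ and $t^2/2\ge M^2/98$, the proposition follows by taking $\delta$ small.\qed

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The upper bound follows from part (i) and \eqref{eq:fubini}. For the lower bound, apply Proposition~\ref{prop:lower} to the uniform measures on the balls, with $\mathsf N=\|\cdot\|_\Rad$. By Fubini's theorem, $\|\mathsf N(\cdot)\|_p$ is then the norm $\|\cdot\|_\Rad$ of $L_p([0,1];X)$. Now take the supremum over all simple martingales.
\end{proof}

\subsection{Proof of Corollary \ref{cor:nc}}
The upper bound follows from Theorem~\ref{thm:main}(i) and \eqref{eq:known}. For the lower bound we apply Proposition~\ref{prop:lower} to two classical examples, after normalization.

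If $1<p\le2$, let $X=\mathbb C$, $\M=L_\infty[0,1]$, and let $\mathsf N$ be the $\ell_2$-norm. Take $K=\lceil1/(p-1)\rceil$ and $f_k=2^k\one_{[0,2^{-k})}-1$. Then $\|f_K\|_p\le2^{K(p-1)/p}+1\le3$. Since $|f_k-f_{k-1}|=2^{k-1}$ on $[2^{-k},2^{1-k})$, the square function has $L_1$-norm, and hence $L_p$-norm, at least $K/2\ge1/(2(p-1))$.

If $p\ge2$, let $X=L_p(\mathcal B(\ell_2))$, $\M=L_\infty[0,1]\overline\otimes\mathcal B(\ell_2)$, and let $\mathsf N$ be the column norm. We use the triangular truncation of the Hilbert matrix, as in \cite{JX05}. With $K=\lceil\exp p\rceil$ and matrix units $e_{kj}$, put
\[
b_k=\sum_{1\le j<k}\frac{e_{kj}}{k-j},\qquad b=\sum_{k=1}^Kb_k .
\]
Let $u=\operatorname{diag}(\omega_1,\dots,\omega_K)$ with independent uniform signs $\omega_k$. Then the matrices $d_k=u(b_k-b_k^*)u$ are martingale differences. By Hilbert's inequality, $\|\sum_kd_k\|_p\le\pi K^{1/p}\le13$. Since $b_k^2=0$ and $b_k^*b_l=0$ for $k\ne l$, we have $\sum_kd_k^*d_k\ge ub^*bu$. Testing $b$ on the constant unit vector, we see that the column norm of $(d_k)$ is at least
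\[
\|b\|_\infty\ge\frac1K\sum_{l=1}^{K-1}\frac{K-l}l\ge\log K-1\ge\frac p2 .
\]
In both cases the square function exceeds the norm of the martingale by a factor of at least an absolute constant times $p^2/(p-1)$, as required.\qed

\section{Beyond polynomial growth}\label{sec:amen}

\begin{proof}[Proof of Theorem \ref{thm:amen}]
The lower bound follows from Proposition~\ref{prop:lower} as before. For the upper bound, let $\nu_0=\delta_e$. Given the compactly supported probability measure $\nu_{k-1}$, choose $n_k$, larger than the preceding indices, so that
\begin{equation}\label{eq:sub}
\|\check\nu_{k-1}*\mu_{n_k}*\nu_{k-1}-\mu_{n_k}\|\le2^{-k-1},
\end{equation}
and put $\nu_k=\frac12(\delta_e+\mu_{n_k})*\nu_{k-1}$.

Fix $N$ and $x\in X$. Let $g_k$ have law $\mu_{n_k}$ and let $\theta_k$ be uniform on $\{0,1\}$, for $1\le k\le N$, all these variables being independent. Then $h_k=g_k^{\theta_k}\cdots g_1^{\theta_1}$ has law $\nu_k$, where $h_0=e$. Reveal $g_N,\theta_N,g_{N-1},\theta_{N-1},\dots,g_1,\theta_1$ in this order. The successive conditional expectations of $\alpha_{h_N}x$ form the martingale $F_N,F_{N-1/2},F_{N-1},\dots,F_0$, where
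\[
F_k=\alpha_{h_Nh_k^{-1}}\,\alpha(\nu_k)x,\qquad F_{k-1/2}=\tfrac12\,\alpha_{h_Nh_k^{-1}}(I+\alpha_{g_k})\,\alpha(\nu_{k-1})x .
\]
Its terminal value has norm at most $M\|x\|$. We have $\E[\alpha_{h_N}^{-1}F_k]=\alpha(\check\nu_k*\nu_k)x=:x_k$. So \eqref{eq:beta} and \eqref{eq:jensen} give
\begin{equation}\label{eq:am1}
\|(x_{k_i}-x_{k_{i-1}})_i\|_\Rad\le\beta M^2\|x\|\qquad\text{for }0\le k_0<\dots<k_J\le N.
\end{equation}
On $\{\theta_k=0\}$ we have $h_k=h_{k-1}$, and therefore
\[
\E\big[\one_{\{\theta_k=0\}}\,\alpha_{h_N}^{-1}(F_{k-1/2}-F_{k-1})\big]=\tfrac14\big(\alpha(\check\nu_{k-1}*\mu_{n_k}*\nu_{k-1})x-x_{k-1}\big).
\]
By \eqref{eq:beta}, the contraction principle, \eqref{eq:jensen} and \eqref{eq:sub},
\begin{equation}\label{eq:am2}
\|(\alpha(\mu_{n_k})x-x_{k-1})_{1\le k\le N}\|_\Rad\le\big(4\beta M^2+\tfrac12M\big)\|x\|.
\end{equation}
Write $\alpha(\mu_{n_k})x=(\alpha(\mu_{n_k})x-x_{k-1})+x_{k-1}$. Using \eqref{eq:am2} twice and \eqref{eq:am1} once, we conclude that $S_p(\alpha;(\mu_{n_k}))\le9\beta M^2+M\le10\beta M^2$.
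\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Start from a finite generating set. It contains an element $s_0$ with $\chi(s_0)=-1$. Replace each generator $s$ with $\chi(s)=1$ by $ss_0$, and add inverses. We get a symmetric generating set $\Sigma$ on which $\chi=-1$. Let $V=\Sigma\cup\{e\}$ and $d=\#\Sigma$. Then $\chi(g)=(-1)^{|g|}$.

Let $a_r$ be the mean of $\chi$ over $B_r$, $r\ge1$. Every point of $B_r$ has a neighbor in $B_r$ of the opposite parity, and has at most $d$ neighbors. So each parity class in $B_r$ is at most $d$ times as large as the other, that is, $|a_r|\le1-2/(d+1)$. With $t_r=1-v(r)/v(r+1)$, it follows that
\[
|a_{r+1}-a_r|=t_r\,|(-1)^{r+1}-a_r|\ge\frac{2t_r}{d+1}.
\]
Hence $S_2(\chi)<\infty$ implies $\sum_rt_r^2<\infty$. Since $v(r+1)\le(d+1)v(r)$, we have $\log(v(r+1)/v(r))\le(d+1)t_r$. The Cauchy--Schwarz inequality, applied to the tails of the series, now gives $\log v(r)=o(\sqrt r)$.

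By a theorem of Grigorchuk and of Lubotzky and Mann \cite{LM}, see \cite{Gri14}, a finitely generated residually nilpotent group with $\log v(r)=o(\sqrt r)$ has polynomial growth. The converse implication is a special case of Theorem~\ref{thm:main}(i).
\end{proof}

\end{document}
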